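\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\overline{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\pr}{pr}

\title[Zero-cycles on geometrically Kummer $K3$ surfaces]{Zero-cycles on geometrically Kummer $K3$ surfaces via local class field theory}
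\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $K3$ surface over a $p$-adic field which is geometrically the Kummer surface of an abelian surface $A$. Gazaki and Love proved that the group $A_0(X)$ of zero-cycle classes of degree $0$ is divisible up to a finite summand if $A$ is isogenous to a product of elliptic curves that are not both potentially supersingular, and up to a torsion summand if $A$ is geometrically simple with split semi-ordinary reduction. Their proof rests on earlier structure theorems for zero-cycles on abelian surfaces.

We give a short proof that does not use those theorems and yields a finite summand in both cases. One argument with the reciprocity map of local class field theory handles all formal groups and all powers of $p$ together. The proof applies to every surface dominated by a product of two curves, provided that one of the two Jacobians has potentially semi-ordinary reduction.
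\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth, projective, geometrically connected variety over a field $k$. The degree map and the Albanese map cut out two subgroups of the Chow group of zero-cycles,
\[A_0(Y)=\ker\bigl(\CH_0(Y)\to\Z\bigr),\qquad T(Y)=\ker\bigl(A_0(Y)\to\Alb_Y(k)\bigr).\]
They coincide for a $K3$ surface, whose Albanese variety is trivial. Over a $p$-adic field the Albanese kernel $T(Y)$ can be very large, but it is expected to be close to divisible.

\subsection{Results over $p$-adic fields}
From now on $k$ is a finite extension of $\Q_p$, where $p$ is any prime. The expectation was made precise by Colliot-Th\'el\`ene and by Raskind and Spiess.

\begin{conj}[{\cite[1.4]{CT95}, \cite[Conjecture 3.5.4]{RS00}}]\label{conj}
The group $T(Y)$ is the direct sum of a divisible group and a finite group.
\end{conj}

Saito and Sato \cite{SS10} treated the part prime to $p$. The results on the $p$-part that concern us depend on the reduction type. An abelian variety has \emph{semi-ordinary reduction} if the identity component of the special fiber of its N\'eron model is an extension of an ordinary abelian variety by a torus. One adds \emph{split} if the torus is split, and \emph{potentially} if the condition holds over a finite extension. Raskind and Spiess \cite[Theorem 1.1]{RS00} proved the conjecture for products of pointed curves whose Jacobians all have split semi-ordinary reduction. For products of elliptic curves, Gazaki and Leal \cite[Theorem 1.2]{GLe22} allowed one supersingular factor.

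The purpose of this article is to give a simpler proof of the main theorem of Gazaki and Love \cite[Theorem 1.2]{GLo24}, in the following form.

\begin{theo}\label{main}
Let $X$ be a $K3$ surface over $k$, and let $A$ be an abelian surface over a finite extension $K/k$ with $X_K\simeq\Kum(A)$. Assume one of the following.
\begin{enumerate}
\item[(i)] $A$ is isogenous to a product $E_1\times E_2$ of elliptic curves that do not both have potentially good supersingular reduction.
\item[(ii)] $A$ is geometrically simple and has split semi-ordinary reduction.
\end{enumerate}
Then each of $T(A)$ and $A_0(X)$ is the direct sum of a divisible group and a finite group.
\end{theo}

In case (ii), \cite{GLo24} asserts only that $A_0(X)$ is the sum of a divisible group and a torsion group. Finiteness was obtained later by Gazaki and Rathore \cite{GR25}. We deduce both cases from one statement.

\begin{theo}[cf.\ Section \ref{finalproof}]\label{general}
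Let $Y$ be a surface over $k$. Suppose that over $\kk$ there is a dominant rational map $C_1\times C_2\dashrightarrow Y_{\kk}$ from a product of curves, and that the Jacobian of $C_2$ has potentially semi-ordinary reduction. Then Conjecture \ref{conj} holds for $Y$.
\end{theo}

When both Jacobians satisfy the reduction hypothesis, this is due to Gazaki and Rathore \cite[Theorem 1.2, Corollary 1.3]{GR25}. To our knowledge it is new for arbitrary $C_1$.

\subsection{The method and earlier work}
The proof of (i) in \cite{GLo24} is a reduction to the theorem of Gazaki and Leal, where the arithmetic difficulty lies. That theorem builds on Kawachi's description of Kummer images by higher unit groups \cite{Kaw02}, the symbol computations of \cite{HH13}, and Hiranouchi's injectivity theorem for the Galois symbol \cite{Hir16}. It then needs a further analysis, depending on the reduction types, to control all powers of $p$. For (ii), Gazaki and Love adapt a separate theorem of Gazaki on ordinary abelian varieties. The proof in \cite{GR25} combines the theorem of Raskind and Spiess with Suslin homology and the class field theory of curves.

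We use none of these results. Their place is taken by Proposition \ref{key}, which concerns symbols $\{P,u\}$ with $P$ a point of a formal group and $u$ a nonzero element of a local field. Modulo $n=p^r$, any finite set of such symbols can be rewritten with one and the same first entry $Q$. It suffices that inertia permute the $n$-th division points of $Q$ transitively, and a counting argument finds such a $Q$ over an unramified extension. The symbols with first entry $Q$ are then easily bounded, independently of $n$.

The framework is not new. The passage from zero-cycles to Mackey products, their d\'evissage, and the comparison of ordinary formal groups with units follow \cite{RS00}. Killing a symbol by writing one entry as a norm is a device found in \cite{Kah92}, and changing one entry at a time goes back to Tate's treatment of $K_2$ \cite[\S4]{Tat76}. Viewing coinvariants as rational torsion on an isogenous group is an idea from \cite{KL81}. Lemma \ref{transfer} extends the push-forward argument of \cite{GLo24} and gives a short proof of \cite[Theorem 1.2]{GR25}. The use of genus $2$ curves in (ii) also appears in \cite{GR25}. Our contribution is the choice of $Q$ and the resulting uniform bound.

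Besides standard facts on cycles, formal groups and abelian varieties, we rely on local class field theory, Raynaud's uniformization, and the finiteness of the $n$-torsion in $\CH_0$ of a $p$-adic surface. As in \cite{GLo24,GR25}, the last of these serves only to pass from finite exponent to finite order.

\subsection{Notation}
Curves and surfaces are smooth, projective and geometrically connected. Finite extensions $L/k$ are taken inside a fixed algebraic closure $\kk$. We write $\cO_L$ and $\kappa_L$ for the ring of integers and the residue field of $L$, and $G_L\supset W_L\supset I_L$ for its absolute Galois, Weil and inertia groups. The maximal unramified extension of $k$ is $k^{\ur}$, and $e$ is the ramification index of $k/\Q_p$. For an abelian group $B$, the kernel and cokernel of multiplication by $n$ are $B[n]$ and $B/n$.

\section{Symbols over $p$-adic fields}

This section contains the arithmetic part of the proof. Its goal is Theorem \ref{abvar}.

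\subsection{Background and notation}
We call an abelian group $B$ \emph{almost divisible} if the orders $|B/n|$, $n\geq1$, are finite and bounded.

\begin{lem}\label{groups}
\leavevmode
\begin{enumerate}
\item[(a)] A group is almost divisible if and only if it is the direct sum of a divisible group and a finite group.
\item[(b)] Quotients and extensions of almost divisible groups are almost divisible.
\item[(c)] Let $B'\to B$ be a homomorphism whose cokernel has finite exponent. If $B'$ is almost divisible and every $B[n]$ is finite, then $B$ is almost divisible.
\end{enumerate}
\end{lem}

\begin{proof}
If $|B/N|$ is maximal, then $nNB=NB$ for all $n$. So $NB$ is divisible, hence a direct summand, and it has finite index. The converse in (a) is clear, and (b) follows from the right exactness of $B\mapsto B/n$. In (c), let $D\subset B$ be the image of the divisible summand of $B'$. A complement of $D$ in $B$ has finite exponent and is therefore finite.
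\end{proof}

A \emph{functor with norms} $M$ over $k$ consists of abelian groups $M(L)$, for $L/k$ finite, with restriction maps $M(L)\to M(L')$ and norm maps $N_{L'/L}:M(L')\to M(L)$ for $L\subset L'$, both transitive in towers. Restrictions are omitted from the notation, and exactness means exactness at each $L$. Commutative algebraic groups and formal groups give examples, as does $U(L)=\cO_L^\times$.

\begin{defn}
For two such functors, $(M\otimes M')(k)$ is the abelian group generated by symbols $\{a,b\}_L$, with $L/k$ finite, $a\in M(L)$ and $b\in M'(L)$, subject to additivity in each entry and to the \emph{projection formulas}
\[\{a,N_{L'/L}b'\}_L=\{a,b'\}_{L'},\qquad \{N_{L'/L}a',b\}_L=\{a',b\}_{L'}\]
for $a'\in M(L')$ and $b'\in M'(L')$.
\end{defn}

This is the Mackey product of \cite{Kah92,RS00}, except that we have no need to identify conjugate symbols. It is symmetric in $M$ and $M'$. It is also additive and right exact in each variable, being the cokernel of a natural map between direct sums of tensor products. The projection formula gives the following rule.
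\begin{equation}\label{rule}
\parbox{0.8\textwidth}{If $a$ becomes divisible by $n$ in $M(L')$ and $b$ is a norm from $M'(L')$, then $\{a,b\}_L$ is divisible by $n$.}
\end{equation}

\subsection{Formal groups}
By a formal group we mean a commutative formal Lie group of finite height over $\cO_k$. In this subsection and the next, $\cF$ is a formal group of dimension $d$ and height $h$, and $n$ is a power of $p$. Points of $\cF(L)$ are $d$-tuples in the maximal ideal of $\cO_L$. We use three standard facts (see \cite[\S2]{Tat67} for the general theory).

\begin{enumerate}
\item[(F1)] $\cF(L)$ is a finitely generated $\Z_p$-module of rank $d[L:\Q_p]$. The group $\cF(\kk)$ is divisible, with $n$-torsion $\cF[n]\simeq(\Z/n)^h$.
\item[(F2)] The norm $\cF(L')\to\cF(L)$ is surjective if $L'/L$ is unramified. Indeed, on each graded piece of the valuation filtration it is the trace $\kappa_{L'}^d\to\kappa_L^d$.
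\item[(F3)] Let $\Sigma\subset\cF[n]$ be a $G_k$-stable subgroup. Dividing by its schematic closure factors $[n]$ into isogenies of $d$-dimensional formal groups $\cF\xrightarrow{\varphi}\cF_\Sigma\xrightarrow{\psi}\cF$. On $\kk$-points, $\ker\varphi=\Sigma$ and $\ker\psi\simeq\cF[n]/\Sigma$.
\end{enumerate}

\begin{lem}\label{coinv}
The group of coinvariants $\cF[n]_{I_k}$ has order at most $p^{eh}$.
\end{lem}

\begin{proof}
Write this group as $\cF[n]/\Sigma$. Since $I_k$ is normal in $G_k$, the subgroup $\Sigma$ is $G_k$-stable, and (F3) embeds $\cF[n]/\Sigma$ in $\cF_\Sigma(k^{\ur})$. For $x\in\cF_\Sigma(k^{\ur})$ let $v(x)\geq1$ be the least valuation of a coordinate, normalized by $v(p)=e$. We have $[p](x)=px+(\text{terms of degree}\geq2)$. Thus $v([p]x)\geq v(x)+1$ always, and $v([p]x)=v(x)+e$ when $v(x)>e$. By the first relation $v([p^e]x)>e$. By the second, no nonzero point with $v>e$ is killed by a power of $p$. So $\cF[n]/\Sigma$ is killed by $p^e$, and it is generated by $h$ elements.
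\end{proof}

Let $F/k$ be a finite Galois extension with $\cF[n]\subset\cF(F)$, and let $k'/k$ be finite and unramified. Given $Q\in\cF(k')$, choose $y\in\cF(\kk)$ with $ny=Q$. The cocycle $\sigma\mapsto\sigma y-y$ on $G_{k'}$ restricts to a homomorphism
\[\delta_Q:I_F\to\cF[n].\]
It is independent of $y$ and additive in $Q$. Computing it with $\gamma^{-1}y$ in place of $y$ gives
\begin{equation}\label{equiv}
\delta_Q(\gamma\sigma\gamma^{-1})=\gamma\,\delta_Q(\sigma)\qquad(\gamma\in G_{k'},\ \sigma\in I_F).
\end{equation}

\begin{lem}\label{generic}
Fix $n$ and $F$. If $k'/k$ is unramified of sufficiently large prime degree $\ell$, then $\delta_Q$ is surjective for some $Q\in\cF(k')$.
\end{lem}

\begin{proof}
Take $\ell\nmid[F:k]$. Then $G_k=G_{k'}G_F$, so $\img\delta_Q$ is $G_k$-stable by \eqref{equiv}. For each $G_k$-stable subgroup $\Sigma\subsetneq\cF[n]$, let $B_\Sigma$ be the subgroup of the finite group $\cF(k')/n$ defined by $\img\delta_Q\subset\Sigma$. We must show that these subgroups do not cover $\cF(k')/n$. Their number is bounded independently of $\ell$, so it suffices to show that the index of each tends to infinity with $\ell$.

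The cocycle above exhibits $B_\Sigma$ as the kernel of a composition
\[\cF(k')/n\xrightarrow{\ \alpha\ }H^1(I_k,\cF[n]/\Sigma)\longrightarrow\Hom(I_F,\cF[n]/\Sigma).\]
The second map has kernel $H^1(I_k/I_F,\cF[n]/\Sigma)$, which is finite and independent of $\ell$. It is therefore enough to prove $|\img\alpha|\geq|\kappa_{k'}|$.

Suppose $\alpha(Q)=0$. We can then choose $y$ so that $\sigma y-y\in\Sigma$ for all $\sigma\in I_k$. In the notation of (F3), the point $z=\varphi(y)$ lies in $\cF_\Sigma(k^{\ur})$, and
\[Q=\psi(z)\equiv\Psi z\pmod{\varpi^2},\]
where $\varpi$ is a uniformizer of $k$ and the matrix $\Psi\in M_d(\cO_k)$ is the linear part of $\psi$. As $\ker\psi\neq0$, the isogeny $\psi$ is not invertible, so $\Psi$ is singular modulo $\varpi$. Hence the surjective homomorphism $\cF(k')\to\kappa_{k'}^d$, $Q\mapsto\varpi^{-1}Q\bmod\varpi$, sends all $Q$ with $\alpha(Q)=0$ into one hyperplane. This gives the inequality.
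\end{proof}

\subsection{A uniform bound}
Let $M$ be $\Gm$ or $U$, and put $\Gamma_L=W_L$ or $\Gamma_L=I_L$ accordingly. In both cases $I_L\subset\Gamma_L$, and $\Gamma_{L'}=\Gamma_L\cap G_{L'}$ for $L\subset L'$. Local class field theory \cite[\S1]{Tat79} provides surjective homomorphisms
\[\rho_L:\Gamma_L\twoheadrightarrow M(L)\qquad\text{with}\qquad\rho_L|_{\Gamma_{L'}}=N_{L'/L}\circ\rho_{L'}\]
for every finite extension $L'/L$, Galois or not.

\begin{prop}\label{key}
For $M=\Gm$ and for $M=U$, the group $(\cF\otimes M)(k)/n$ has order at most $p^{eh}$.
\end{prop}

\begin{proof}
All symbols are taken modulo $n$. Let $x\in\cF(\kk)$ satisfy $nx\in\cF(L)$. If $\sigma\in\Gamma_L$ fixes $x$, then $\rho_L(\sigma)$ is a norm from $M(L(x))$, so $\{nx,\rho_L(\sigma)\}_L=0$ by \eqref{rule}. Consequently, for $\sigma\in\Gamma_L$,
\begin{equation}\label{orbit}
\{nx,\rho_L(\sigma)\}_L\ \text{ depends on $\sigma$ only through the point $\sigma x$.}
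\end{equation}

It suffices to show that any finitely many symbols $\{P_i,u_i\}_{L_i}$ lie in a subgroup of order at most $p^{eh}$. Choose $x_i\in\cF(\kk)$ with $nx_i=P_i$, and a finite Galois extension $F/k$ containing $k(\cF[n])$ and every $L_i(x_i)$. Lemma \ref{generic} gives an unramified extension $k'/k$ of prime degree $\ell\nmid p[F:k]$ and a point $Q=ny\in\cF(k')$ with $\delta_Q$ surjective. Consider the homomorphism
\[\theta:\Gamma_{k'}\to(\cF\otimes M)(k)/n,\qquad\theta(\sigma)=\{Q,\rho_{k'}(\sigma)\}_{k'}.\]

\textbf{Claim 1:} The image of $\theta$ has order at most $p^{eh}$.

The orbit of $y$ under $I_F$ is $y+\cF[n]$, so it equals the orbit under $\Gamma_{k'}$. By \eqref{orbit}, we have $\img\theta=\theta(I_F)$, and $\theta|_{I_F}$ factors through $\delta_Q:I_F\twoheadrightarrow\cF[n]$. Since its target is abelian, $\theta$ is invariant under conjugation by $I_k\subset\Gamma_{k'}$. By \eqref{equiv}, $\img\theta$ is thus a quotient of $\cF[n]_{I_k}$, and Lemma \ref{coinv} applies.

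\textbf{Claim 2:} Each $\{P_i,u_i\}_{L_i}$ lies in the image of $\theta$.

Put $L=L_ik'$, $P=P_i$ and $x=x_i$, and write $u_i=\rho_L(\sigma)$ with $\sigma\in\Gamma_L$. We have $\{P,u_i\}_L=\ell\{P,u_i\}_{L_i}$ and $\ell$ is invertible modulo $n$, so we may work with the symbol over $L$. The group $I_F$ lies in $I_{L_i}=I_L\subset\Gamma_L$ and fixes $x$. It therefore acts transitively on $y-x+\cF[n]$, the set of $n$-th division points of $Q-P\in\cF(L)$. Choose $\tau\in I_F$ with $\tau(y-x)=\sigma(y-x)$. Applying \eqref{orbit} first to $y-x$ and then to $x$, we get
\[\{Q-P,\rho_L(\sigma)\}_L=\{Q-P,\rho_L(\tau)\}_L=\{Q,\rho_L(\tau)\}_L.\]
Hence $\{P,u_i\}_L=\{Q,\rho_L(\tau^{-1}\sigma)\}_L$, which is $\theta(\tau^{-1}\sigma)$ by the projection formula.
\end{proof}

A formal group $\cT$ of dimension $g$ is \emph{of multiplicative type} if, for each $n$, the group scheme $\ker[n]$ becomes isomorphic to $\mu_n^g$ over the integers of a finite unramified extension of $k$. This holds for $\widehat{\mathbb{G}}_m$. It also holds for the formal group of an abelian scheme with ordinary special fiber, because the Cartier dual of the kernel of $[n]$ on that formal group is \'etale.

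\begin{cor}\label{formal}
If $\cT$ is of multiplicative type, then $(\cF\otimes\Gm)(k)$ and $(\cF\otimes\cT)(k)$ are almost divisible.
\end{cor}

\begin{proof}
Both groups are divisible by every integer prime to $p$, since each $\cF(L)$ is. So only powers $n$ of $p$ matter, and the first group is covered by Proposition \ref{key}.

For the second, fix $n$ and an isomorphism $\ker[n]\simeq\mu_n^g$ over $\cO_{k_1}$, with $k_1/k$ finite and unramified. For $L\supset k_1$ the Kummer maps
\[\cT(L)/n\hookrightarrow H^1(L,\mu_n^g)=(L^\times/n)^g\]
commute with restrictions and norms. The class of a point $P$ comes from the $\mu_n^g$-torsor $[n]^{-1}(P)$ over $\cO_L$, so it lies in $H^1_{\mathrm{fppf}}(\cO_L,\mu_n^g)=(U(L)/n)^g$. By (F1), both $\cT(L)/n$ and $(U(L)/n)^g$ have order $n^{g[L:\Q_p]}|\mu_n(L)|^g$. Thus $\cT/n\simeq(U/n)^g$ as functors with norms over $k_1$. We obtain
\[\bigl((\cF\otimes U)(k_1)/n\bigr)^g\simeq(\cF\otimes\cT)(k_1)/n\longrightarrow(\cF\otimes\cT)(k)/n.\]
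The last map is surjective, because by (F2) every element of $\cT(L)$ is a norm from $\cT(Lk_1)$. The field $k_1$ depends on $n$, but its ramification index over $\Q_p$ is always $e$. Proposition \ref{key} therefore bounds the order of the left side by $p^{ehg}$.
\end{proof}

\subsection{Abelian varieties}
We recall Raynaud's uniformization \cite[\S1]{BL91}. Let $J$ be an abelian variety over $k$. Over every sufficiently large finite extension $K/k$ there are an abelian scheme $\cB$ over $\cO_K$, an extension
\[0\to\Gm^r\to\widetilde J\to\cB_K\to0,\]
and a subgroup $\Lambda\simeq\Z^r$ of $\widetilde J(K)$ such that $J(\kk)\simeq\widetilde J(\kk)/\Lambda$ as $G_K$-modules. The special fiber of $\cB$ is the abelian part of the semistable reduction of $J_K$.

\begin{theo}\label{abvar}
Let $J_1,J_2$ be abelian varieties over $k$, and suppose that $J_2$ has potentially semi-ordinary reduction. Then $(J_1\otimes J_2)(K)$ is almost divisible for every sufficiently large finite extension $K/k$.
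\end{theo}

\begin{proof}
Take any $K$ over which both varieties are uniformized as above. For $L/K$ finite we have $H^1(L,\Z)=H^1(L,\Gm)=0$, so $\widetilde J_i(L)$ surjects onto $J_i(L)$ and onto $\cB_i(L)=\cB_i(\cO_L)$. Using the valuation and reduction maps, we see that $\widetilde J_i$ has a finite filtration by functors with norms whose graded pieces are of three kinds.
\begin{itemize}
\item The value group $V(L)=L^\times/\cO_L^\times=\Z$. Restriction is multiplication by the ramification index, and the norm is multiplication by the residue degree.
\item Residue functors $R(L)=\cG(\kappa_L)$, where $\cG$ is $\Gm$ or $\cB_i$. Their norms are surjective in unramified extensions, by Lang's theorem.
\item The formal groups $\cF$ of these $\cG$. For $i=2$ they are of multiplicative type.
\end{itemize}
By right exactness and Lemma \ref{groups}(b), it suffices to show that the product of a piece of $\widetilde J_1$ and a piece of $\widetilde J_2$ is almost divisible. Up to symmetry there are four cases.

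\textbf{Case 1:} $\cF\otimes\cF'$ or $\cF\otimes V$. Corollary \ref{formal} applies, since one of the two formal groups is of multiplicative type and $V$ is a quotient of $\Gm$.

\textbf{Case 2:} $R\otimes R'$ or $R\otimes\cF$. For any $m\geq1$, an element of $R(L)$ becomes divisible by $m$ over some unramified extension $L'/L$. The other entry of a symbol is a norm from $L'$, so the product is divisible by \eqref{rule}.

\textbf{Case 3:} $V\otimes V$. The same argument works with $L'/L$ totally ramified of degree $m$.

\textbf{Case 4:} $R\otimes V$. Let $L_0$ be the maximal unramified subextension of $L/K$. For $a\in R(L)=R(L_0)$ and $b\in\Z$ we have $\{a,b\}_L=\{a,b\}_{L_0}=\{N_{L_0/K}a,b\}_K$. So the product is a quotient of the finite group $R(K)$.
\end{proof}

\section{The local Conjecture}

We now pass from symbols to zero-cycles.

\subsection{Products of curves and dominant maps}
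The next lemma is the easy part of \cite[Corollary 2.4.1]{RS00}.

\begin{lem}\label{curves}
Let $C_1,C_2$ be curves over a finite extension $K/k$, with points $o_i\in C_i(K)$ and Jacobians $J_i$. Then $T(C_1\times C_2)$ is a quotient of $(J_1\otimes J_2)(K)$.
\end{lem}

\begin{proof}
Put $S=C_1\times C_2$. Since $\Alb_S=J_1\times J_2$, the group $T(S)$ is the common kernel of the two push-forwards $\pr_{i*}:\CH_0(S)\to\CH_0(C_i)$. Identify $J_i(L)$ with $A_0(C_{i,L})$, and write $N_{L/K}$ for push-forward along $S_L\to S$. By the projection formula for cycles, $\{a,b\}_L\mapsto N_{L/K}(a\times b)$ defines a homomorphism $(J_1\otimes J_2)(K)\to T(S)$.

A closed point $z$ with residue field $L$ is the push-forward of a point $(x_1,x_2)\in S(L)$. The symbol $\{[x_1]-[o_1],[x_2]-[o_2]\}_L$ maps to
\[z-(\pr_{1*}z)\times[o_2]-[o_1]\times(\pr_{2*}z)+\deg(z)\,[(o_1,o_2)].\]
By linearity this expression lies in the image for every zero-cycle $z$. For $z\in T(S)$ it equals $z$.
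\end{proof}

For a surface $Y$ over $k$, the group $\CH_0(Y)[m]$ is finite for every $m\geq1$. This is a consequence of the Merkurjev--Suslin theorem \cite[Th\'eor\`eme 8.1]{CT93}, and we use it only in the following lemma.

\begin{lem}\label{transfer}
Let $Y$ be a surface over $k$, let $S$ be a surface over a finite extension $K/k$, and let $f:S\dashrightarrow Y_K$ be a dominant rational map. If $T(S)$ is almost divisible, so is $T(Y)$.
\end{lem}

\begin{proof}
Blowing up a closed point changes neither $\CH_0(S)$ nor $\Alb_S$, so we may assume that $f$ is a morphism. It need not be flat, but since both surfaces are smooth it has a pullback $f^*:\CH_0(Y_K)\to\CH_0(S)$, and $f_*f^*=\deg f$ by the projection formula \cite[Proposition 8.3]{Ful98}.

The map $f_*$ preserves Albanese kernels by functoriality. To see that $f^*$ does too, we may work over $\kk$. Fix an Albanese morphism $a:S_{\kk}\to\Alb_{S_{\kk}}$ and a dense open set $Y^\circ\subset Y_{\kk}$ over which $f$ is finite \'etale. Then $y\mapsto\sum_{f(s)=y}a(s)$ is a morphism from $Y^\circ$ to an abelian variety. It therefore extends to $Y_{\kk}$ and, up to translation, factors through a homomorphism $\Alb_{Y_{\kk}}\to\Alb_{S_{\kk}}$. Every zero-cycle is rationally equivalent to one supported on $Y^\circ$, so $f^*T(Y_K)\subset T(S)$.

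Restriction and norm for $K/k$ also preserve Albanese kernels, and their composition is multiplication by $[K:k]$. Hence the cokernel of $N_{K/k}f_*:T(S)\to T(Y)$ is killed by $[K:k]\deg f$. We conclude by Lemma \ref{groups}(c).
\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{main}}\label{finalproof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose a finite extension $K/k$ over which the curves and the rational map are defined, both curves have a rational point, and the conclusion of Theorem \ref{abvar} holds for their Jacobians. By Lemma \ref{curves}, the Albanese kernel of $C_1\times C_2$ over $K$ is almost divisible. By Lemma \ref{transfer} so is $T(Y)$, and Lemma \ref{groups}(a) gives the decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The quotient map $A\dashrightarrow\Kum(A)\simeq X_K$ is dominant. It therefore suffices to dominate $A_{\kk}$ by a product of curves as in Theorem \ref{general}. That theorem then applies to $A$ over $K$ and to $X$ over $k$, and $T(X)=A_0(X)$.

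In case (i), one of the two elliptic curves, say $E_2$, has potentially multiplicative or potentially good ordinary reduction. An isogeny $E_1\times E_2\to A$ is the required map.

In case (ii), $A_{\kk}$ is isogenous to a principally polarized abelian surface $J$ \cite[\S23]{Mum70}. A principally polarized abelian surface over $\kk$ is either a product of elliptic curves or the Jacobian of a smooth curve of genus $2$ \cite[Satz 2]{Wei57}. Since $J$ is simple, it is the Jacobian of such a curve $C$. An isogeny of semistable abelian varieties induces an isogeny between the abelian parts of their reductions, so $J$ has potentially semi-ordinary reduction. The required map is the composition of the surjections $C\times C\to J\to A_{\kk}$.
\end{proof}

\begin{thebibliography}{Mum70}

\bibitem[BL91]{BL91} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

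\bibitem[CT93]{CT93} J.-L. Colliot-Th\'el\`ene, \emph{Cycles alg\'ebriques de torsion et $K$-th\'eorie alg\'ebrique}, Arithmetic algebraic geometry (Trento, 1991), Lecture Notes in Math. 1553, Springer, 1993, 1--49.

\bibitem[CT95]{CT95} J.-L. Colliot-Th\'el\`ene, \emph{L'arithm\'etique du groupe de Chow des z\'ero-cycles}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995), 51--73.

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GLe22]{GLe22} E. Gazaki and I. Leal, \emph{Zero cycles on a product of elliptic curves over a $p$-adic field}, Int. Math. Res. Not. IMRN (2022), no.~14, 10586--10625.

\bibitem[GLo24]{GLo24} E. Gazaki and J. Love, \emph{Local and local-to-global principles for zero-cycles on geometrically Kummer $K3$ surfaces}, arXiv:2402.12588.

\bibitem[GR25]{GR25} E. Gazaki and J. Rathore, \emph{Zero-cycles on quasi-projective surfaces over $p$-adic fields}, arXiv:2507.20076.

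\bibitem[Hir16]{Hir16} T. Hiranouchi, \emph{Milnor $K$-groups attached to elliptic curves over a $p$-adic field}, Funct. Approx. Comment. Math. \textbf{54} (2016), 39--55.

\bibitem[HH13]{HH13} T. Hiranouchi and S. Hirayama, \emph{On the cycle map for products of elliptic curves over a $p$-adic field}, Acta Arith. \textbf{157} (2013), 101--118.

\bibitem[Kah92]{Kah92} B. Kahn, \emph{Nullit\'e de certains groupes attach\'es aux vari\'et\'es semi-ab\'eliennes sur un corps fini; application}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{314} (1992), 1039--1042.

\bibitem[KL81]{KL81} N. Katz and S. Lang, \emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. (2) \textbf{27} (1981), 285--319.

\bibitem[Kaw02]{Kaw02} M. Kawachi, \emph{Isogenies of degree $p$ of elliptic curves over local fields and Kummer theory}, Tokyo J. Math. \textbf{25} (2002), 247--259.

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

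\bibitem[RS00]{RS00} W. Raskind and M. Spiess, \emph{Milnor $K$-groups and zero-cycles on products of curves over $p$-adic fields}, Compositio Math. \textbf{121} (2000), 1--33.

\bibitem[SS10]{SS10} S. Saito and K. Sato, \emph{A finiteness theorem for zero-cycles over $p$-adic fields}, Ann. of Math. (2) \textbf{172} (2010), 1593--1639.

\bibitem[Tat67]{Tat67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Tat76]{Tat76} J. Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. \textbf{36} (1976), 257--274.

\bibitem[Tat79]{Tat79} J. Tate, \emph{Number theoretic background}, Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem[Wei57]{Wei57} A. Weil, \emph{Zum Beweis des Torellischen Satzes}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1957), 33--53.

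\end{thebibliography}

\end{document}
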